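\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Catt}{\ensuremath{\mathsf{Catt}}}
\newcommand{\Cattsa}{\ensuremath{\mathsf{Catt_{sa}}}}
\newcommand{\Cattsu}{\ensuremath{\mathsf{Catt_{su}}}}
\newcommand{\Cattsua}{\ensuremath{\mathsf{Catt_{sua}}}}
\newcommand{\Coh}[3]{\mathsf{coh}\,(#1:#2)[#3]}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\std}{\mathsf{std}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}

\title{\bf Every Weak Infinity Category is Equivalent to a\\ Strictly Associative and Unital One}
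\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The type theory \Catt{} describes weak $\infty$-categories. Its extension \Cattsa{} makes associativity strict, and the further extension \Cattsua{} also makes units strict. These theories come with decision procedures for equality, but it has remained open whether their equations preserve the expressive power of \Catt. We prove that they do. In an arbitrary \Catt{} context, every \Cattsua{} term whose type is a \Catt{} type is definitionally equal to a \Catt{} term of that type. This was previously known for pasting contexts. It follows that every weak $\infty$-category is joined by a span of trivial fibrations to a strictly associative and unital one.

The proof has two ingredients. The first is a unique factorisation of substitutions through insertions. The second is a gluing theorem for free weak $\infty$-categories lying over a semistrict base.
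\end{abstract}

\section{Introduction}

A strictification theorem says that certain laws of a higher category may be assumed to hold as equations. For bicategories this is true of all the laws at once. For tricategories it is not \cite{Simpson}, but Gordon, Power and Street \cite{GPS} showed that associativity and units can be made strict provided that interchange stays weak. One expects the same in every dimension.

The type theory \Catt{} of Finster and Mimram \cite{FM}, whose models are globular weak $\infty$-categories \cite{BFM}, makes it possible to state this expectation precisely. Three semistrict theories have been obtained from it by adding a definitional equality:
\begin{itemize}
\item \Cattsu, due to Finster, Reutter, Rice and Vicary \cite{su}, has strict units.
\item \Cattsa, due to Finster, Rice and Vicary \cite{sa}, has strict associators. Its equality is generated by \emph{insertion}, which merges a composite into the operation that takes it as an argument.
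\item \Cattsua, due to the same three authors \cite{sua} and developed in Rice's thesis \cite{Rice}, has both, and contains the equations of the other two.
\end{itemize}

The main theorems about these theories give normal forms and decidable typechecking. They leave open whether a semistrict construction can always be carried out in the weak theory. Restoring the missing coherences to a term is called \emph{rehydration}. It is shown to be possible over pasting contexts in \cite{su} for \Cattsu, and in \cite[Section 4.5]{Rice} for \Cattsua, where obstacles to the general case are also discussed. To our knowledge these are the strongest earlier results.

The restriction matters. Over a pasting context any two parallel terms are joined by a coherence, and rehydration there would be possible even for the fully strict theory. The contexts that separate weak from strict, such as that of the Eckmann--Hilton argument, are not pasting contexts. In such a context one has to show that all the ways of restoring associators and unitors agree, that these agreements agree, and so on in every dimension.

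\subsection{Contributions and Future Work}

We prove rehydration in every context. Write $\W(\Gamma)$ for the weak $\infty$-category of \Catt{} terms over a \Catt{} context $\Gamma$, and $\Ss(\Gamma)$ for that of \Cattsua{} terms up to equality. Theorem~\ref{thm:main} states:
\begin{quote}
\emph{For every $\Gamma$, finite or infinite, the map $\W(\Gamma)\to\Ss(\Gamma)$ is a trivial fibration.}
\end{quote}
Thus terms lift exactly, with any prescribed boundary and in every dimension. In Section~\ref{sec:semistrict} we deduce that all three theories are conservative over \Catt, that every weak $\infty$-category is equivalent to a model of \Cattsua, and that the weak and semistrict models have equivalent homotopy categories.

Several ideas are borrowed. The padding argument of Lemma~\ref{lem:ps} comes from \cite{su,Rice}. Theorem~\ref{thm:glue} is a directed and relative analogue of Henry's pushout conjecture for $\infty$-groupoids \cite{Henry}, recently proved in \cite{OpenAI}. The scheme of Section~\ref{sec:exp}, which truncates and then descends through cylinders that are constant in low dimensions, is due to that paper; see \cite{Lanari} for earlier cylinder constructions. We cannot use its theorem, since our cells need not be invertible and our lifts must be exact, so we give a full proof. Carriers are a form of the method of acyclic models \cite{EM}, our resolutions are modelled on Garner's \cite{Garner}, and deriving coherence from normal forms goes back to Squier \cite{Squier}.

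Some questions remain. We give no bound on the size of a rehydrated term. For \Cattsa{} and \Cattsu, the lift we produce equals the given term in \Cattsua, and we do not claim that it does so in the smaller theory. We also do not address Simpson's conjecture, in which interchange is strict and units are weak.

\section{\textsf{Catt} and \textsf{Catt}\textsubscript{\textsf{sua}}}

We fix notation and state the results from the literature on which the proofs depend.

\subsection{Syntax and Models}

A context is a well-ordered, possibly infinite, list of typed variables. A substitution $\sigma:\Delta\to\Gamma$ sends variables of $\Delta$ to terms of $\Gamma$. We write $\sigma(t)$ for its action and compose substitutions as functions. The \emph{support} of a term is the least subcontext containing its variables.

We identify pasting contexts with finite planar rooted \emph{trees}. A node of height $j$ with $m$ children carries $m+1$ linearly ordered variables of dimension $j$, and consecutive ones are the source and target of the variables at the child between them. A leaf is identified with its only variable. The linear trees are the \emph{discs} $D^n$.

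A \emph{subdiagram} of $T$ is obtained by choosing a nonempty interval of variables at the root, keeping the children between them, and continuing in the same way at these children. The $n$-cells of the free strict $\infty$-category $T^*$ are the subdiagrams of dimension at most $n$ \cite{Berger}, and the value of a term in $T^*$ is its support. A term is \emph{full} if its support is $T$. We write $\partial_j^\pm T$ for the $j$-dimensional source and target of $T$, which equal $T$ when $j\geq\dim T$.

A \emph{head} of dimension $n$ is a tree $T$ with $\dim T\leq n$ and a type $A=(u\to v)$ over $T$, where $u$ and $v$ have dimension $n-1$ and supports $\partial^-_{n-1}T$ and $\partial^+_{n-1}T$. Every term is a variable or has the form $\Coh TA\sigma$ for a head $(T,A)$. In particular a term of dimension $n$ involves nothing of higher dimension.

In any globular set, a \emph{type} of dimension $n$ is a possible boundary of an $n$-cell, that is, $\star$ if $n=0$ and a parallel pair of $(n-1)$-cells otherwise. A weak $\infty$-category, or \emph{algebra} for short, is a globular set $X$ with a cell $\Coh TA\sigma$ of type $\sigma(A)$ for each head $(T,A)$ of \Catt{} and each globular map $\sigma:T\to X$. This definition is recursive in the dimension and imposes no further equations. Algebras are the models of \Catt{} \cite{BFM,BMS}. The terms over $\Gamma$ form an algebra $\W(\Gamma)$, and a homomorphism out of it is given by choosing, in order, a cell of the right type for each variable.

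\begin{definition}
A \emph{lifting problem} for a globular map $p:X\to B$ is a type $A$ in $X$ together with a cell $b$ of type $p(A)$. A solution is a cell of type $A$ lying over $b$. The map is a \emph{trivial fibration} if every lifting problem has a solution.
\end{definition}

Trivial fibrations are stable under composition and pullback. A retract over $B$ of a trivial fibration is again one.

\subsection{Equality and Normal Forms}

We write $\one(t)$ for the identity on $t$. The \emph{standard term} $\std(T)$ is the top variable if $T$ is a disc, and the unbiased composite of $T$ otherwise. We write $t*_je$ and $e*_jt*_je'$ for the standard terms that attach $(j+1)$-cells $e,e'$ to a cell $t$ along its $j$-dimensional boundary.

The \emph{branch height} of a leaf is the height of the highest node below it with at least two children, or $0$ if there is none. The \emph{trunk height} of a tree is the height of its lowest node that does not have exactly one child. Let $x$ be a leaf of $T$ of positive dimension, and let $V$ be a tree with $\dim V\leq\dim x$ and trunk height at least the branch height $b$ of $x$. The \emph{insertion} $T\ll_xV$ replaces the branch of $T$ above height $b$ that ends in $x$ by the part of $V$ above height $b$. It contains a copy of $V$. The substitution $\kappa:T\to T\ll_xV$ sends $x$ to the iterated identity of dimension $\dim x$ on $\std(V)$, and fixes the other leaves. We need two cases:
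\begin{itemize}
\item \emph{Pruning}: $V=D^{\dim x-1}$. This deletes $x$ and identifies its source with its target.
\item \emph{Grafting}: $V$ is not a disc and $\dim V=\dim x$.
\end{itemize}

The equality of \Cattsua{} is generated by three rules. Disc removal identifies a unary composite with its argument. Endo-coherence removal is the equation $\Coh T{u\to u}\sigma=\one(\sigma(u))$. Insertion is the equation
\begin{equation}\label{eq:ins}
\Coh TA{\sigma\kappa}=\Coh{T\ll_xV}{\kappa(A)}\sigma .
\end{equation}
Terms over $\Gamma$ up to equality form an algebra $\Ss(\Gamma)$. Substitutions between \Cattsua{} contexts are also taken up to equality, and one out of a tree is determined by its values on the leaves.

A \emph{standard composite on $V$} is a cell whose normal form is $\tau(\std(V))$, where $V$ is not a disc. A substitution $\sigma:T\to\Gamma$ is \emph{insertable} at a leaf $x$ if $\sigma(x)$ is an identity, or is a standard composite on a tree whose trunk height is at least the branch height of $x$. It is \emph{reduced} if it is insertable at no leaf.

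We use the following results of \cite{sua} and \cite[Chapters 3 and 4]{Rice}; (F2) goes back to \cite{su}.
\begin{enumerate}
\item[(F1)] Equality is decidable and preserves supports, and every term is equal to a unique normal term. The normal terms are the variables, the identities on normal terms, and the terms $\Coh TA\sigma$ in which $T$ is not a disc, $A$ is normal with distinct source and target, and $\sigma$ is normal and reduced.
\item[(F2)] Every term over a disc is equal to an iterated identity on a variable. Thus $\Ss(D^n)=(D^n)^*$.
\item[(F3)] If $\sigma$ is insertable at $x$, then $\sigma=\sigma'\kappa$ for the corresponding pruning or grafting, where $\sigma'$ restricts on $V$ to the arguments of $\sigma(x)$.
\item[(F4)] The term $\kappa(\std(T))$ is equal to an iterated identity on $\std(T\ll_xV)$.
\end{enumerate}
Throughout, an iterated identity may be iterated zero times. By (F4), attaching identities with $*_j$ leaves a cell unchanged. By (F1), the inclusion of a subcontext is injective on cells, and supports define a homomorphism $\Ss(T)\to T^*$.

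\section{Insertion}

This section contains the syntactic part of the argument. An \emph{insertion map} is a composite, possibly empty, of the substitutions $\kappa$ of prunings and graftings. Insertion maps preserve full terms.

\subsection{Factorisation}

\begin{lemma}\label{lem:fact}
Every substitution $\sigma:T\to\Gamma$ factors uniquely as $\sigma=\sigma^\flat\rho$, with $\rho$ an insertion map and $\sigma^\flat$ reduced. Moreover $\rho=\gamma\pi$, where $\pi:T\to T_0$ is a composite of prunings and $\gamma$ grafts trees at a set of leaves of $T_0$. For any such $\gamma$ and any reduced $\tau$, the substitution $\tau\gamma$ sends no leaf to an identity.
\end{lemma}
\begin{proof}
Using (F3), prune for as long as some leaf is sent to an identity. This gives $\sigma=\sigma_0\pi$, where $\sigma_0:T_0\to\Gamma$ sends no leaf to an identity. There is only one factorisation of this kind. Indeed, the deleted nodes must be exactly those at and above which $\sigma$ sends every variable to an identity. This determines $\pi$, and then $\sigma_0$, since every variable of $T_0$ is in the image of $\pi$. We call $T_0$ the \emph{pruned tree} of $\sigma$.

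Next, at each leaf $x$ where $\sigma_0$ is insertable, graft the tree $T_x$ of the standard composite $\sigma_0(x)$. This gives $\sigma_0=\sigma^\flat\gamma$. The leaves of the new tree are the other leaves of $T_0$ and the leaves of the $T_x$, and all of them keep their branch heights. Hence $\sigma^\flat$ is reduced.

Conversely, let $\gamma$ graft trees $T_x$ at any set of leaves $x$, and let $\tau$ be reduced. The restriction of $\tau$ to $T_x$ is reduced, so $\tau\gamma(x)$ is a standard composite on $T_x$. At the other leaves $\tau\gamma$ is not insertable. So $\tau\gamma$ sends no leaf to an identity, and it determines $\gamma$.

For uniqueness, let $\sigma=\tau\rho$ with $\rho:T\to T'$ an insertion map and $\tau$ reduced. By (F4), $\sigma(\std(T))$ is an iterated identity on $\tau(\std(T'))$. If $T'$ is not a disc, the latter is a standard composite in normal form. If $T'$ is a disc, it is neither an identity nor a standard composite. In both cases $T'$ and $\tau$ are determined by $\sigma$. Apply this to the two factorisations $\id\circ\rho$ and $\rho^\flat\gamma\pi$ of $\rho$ itself. We find $\rho^\flat=\id$, so $\rho=\gamma\pi$. Now $\sigma=(\tau\gamma)\pi$ determines $\pi$ and $\tau\gamma$, and hence $\gamma$.
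\end{proof}

\subsection{Ordering Terms}

Every cell $c$ of $\Ss(\Gamma)$ is an iterated identity on a unique non-identity cell $c^\circ$, its \emph{core}. The \emph{level} of $c$ is $\dim c^\circ$. Substitution cannot raise the level.

\begin{definition}
The \emph{weight} of a non-identity cell is a positive integer defined on normal forms. Variables have weight $1$, and for a term of dimension $n$,
\[
w(\Coh TA\sigma)=\ell(T)-1+\sum_{x\in T,\ \dim x=n}w(\sigma(x)),
\]
where $\ell(T)$ is the number of leaves.
\end{definition}

\begin{lemma}\label{lem:weight}
Let $t=\Coh TA\sigma$ have dimension $n$, not necessarily in normal form. Suppose that $\sigma(x)$ is not an identity for some $n$-dimensional variable $x$. Then $t$ is not an identity. If the pruned tree $T_0$ of $\sigma$ is a disc, then $t=\sigma(x)$. Otherwise the normal form of $t$ has substitution $\sigma^\flat$, and $w(t)>w(\sigma(x))$.
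\end{lemma}
\begin{proof}
The leaf $x$ survives pruning, so $\dim T_0=n$. By (\ref{eq:ins}), $t=\Coh{T_0}{\pi(A)}{\sigma_0}$, and (F2) settles the case of a disc. Otherwise $t=\Coh{T'}{\gamma\pi(A)}{\sigma^\flat}$, where $T'$ has dimension $n$ and is not a disc. The source and target of $\gamma\pi(A)$ have different supports, so this is the normal form.

If nothing is grafted at $x$, then $w(\sigma(x))$ occurs in the sum for $w(t)$, and $\ell(T')\geq2$. If $T_x$ is grafted at $x$, then the sum for $w(\sigma(x))$ is part of the sum for $w(t)$, and $\ell(T')>\ell(T_x)$.
\end{proof}

\begin{definition}
For distinct non-identity cells of the same dimension, write $b'\lhd b$ if $b=\Coh TA\sigma$ and $b'=\sigma(x)$ for some $T,A,\sigma,x$. Let $\prec$ be the transitive closure of $\lhd$. For arbitrary cells, write $c'\preceq c$ if $c'$ has lower level than $c$, or $c'^\circ=c^\circ$, or $c'^\circ\prec c^\circ$.

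A cell of $\Ss(T)$ is \emph{primitive} if $T$ is a disc and it is the top variable, or $T$ is not a disc and it is $\Coh T{u\to v}\id$ with $u\neq v$.
\end{definition}

If $a$ is primitive and $\sigma$ is reduced, then $\sigma(a)$ is not an identity. Conversely, every non-identity cell $b$ has a \emph{generic form} $b=\sigma(a)$ of this kind. It is read off from the normal form, using a disc when $b$ is a variable. By (\ref{eq:ins}), (F2) and (F4), an insertion map sends a primitive cell to a primitive cell or to an identity.

\begin{lemma}\label{lem:order}
The following hold.
\begin{enumerate}
\item[(i)] If $b'\prec b$ then $w(b')<w(b)$.
\item[(ii)] Every iterated source or target of $c$ is $\preceq c$. If $\sigma:\Delta\to\Gamma$ is a substitution and $x\in\supp(u)$, then $\sigma(x)\preceq\sigma(u)$.
\item[(iii)] Let $a$ be primitive and $\sigma$ reduced. Then $w(a)\leq w(\sigma(a))$. If $a'\prec a$, then $\sigma(a')$ is an identity or $\sigma(a')\prec\sigma(a)$.
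\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:weight}.

The first claim of (ii) is immediate, and covers the case of the second in which $u$ is a variable. We induct on $n=\dim u$ and then on $u$. It remains to show that $\theta(y)\preceq t$ whenever $t=\Coh TA\theta$ has dimension $n$ and $y\in T$. If $t$ is not an identity, this holds by definition. If it is, then $\theta$ sends all $n$-dimensional variables to identities, by Lemma~\ref{lem:weight}. So $\theta(y)$ has the same core as $\theta(y')$ for some $y'\in\partial^-_{n-1}T$. This subdiagram is the support of the source $u'$ of $A$, and $t=\one(\theta(u'))$. The claim in dimension $n-1$ gives $\theta(y')\preceq\theta(u')$, as required.

For (iii), if $a$ is a variable then $w(a)=1$ and nothing precedes $a$. Otherwise $\sigma(a)$ is in normal form, and the inequality follows because weights are positive. Suppose $a'\lhd a$, with $a=\Coh{T_1}{A_1}\rho$ and $a'=\rho(x)$. By Lemma~\ref{lem:weight}, the pruned tree $T_0$ of $\rho$ is not a disc and $\rho^\flat=\id$. Thus $\rho=\gamma\pi$. By Lemma~\ref{lem:fact}, $\sigma\gamma$ sends no leaf to an identity. So $T_0$ is also the pruned tree of $\sigma\rho$, and $\sigma(a')$ is not an identity. Lemma~\ref{lem:weight} now gives $\sigma(a')\lhd\sigma(a)$. Finally, if $a''\prec a'$ then $\sigma(a'')\preceq\sigma(a')$ by (ii).
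\end{proof}

\subsection{Pasting Contexts}

We need a relative form of rehydration over trees. Its case $T^+=T$ is the known result \cite{su,Rice}.

\begin{lemma}\label{lem:ps}
Let $\pi:T^+\to T$ be a composite of prunings. Then
\[
p:\W(T^+)\longrightarrow (T^+)^*\times_{T^*}\Ss(T)
\]
is a trivial fibration. In particular so is $\W(T)\to\Ss(T)$.
\end{lemma}
\begin{proof}
On a subdiagram $V$ of $T^+$, the map $\pi$ restricts to a composite of prunings $\pi_V:V\to\bar V$, where $\bar V$ is a subdiagram of $T$.

\emph{Step 1: parallel terms $u,v$ with $p(u)=p(v)$ are joined by a term lying over an identity.} They have a common support $V$, and $\pi_V(u)=\pi_V(v)$. Take $\Coh V{u\to v}\id$. It is an identity in $(T^+)^*$. Its image in $\Ss(T)$ is an identity by (\ref{eq:ins}) and endo-coherence removal.

\emph{Step 2: a lifting problem $(A,b)$ has a solution if $b=p(t)$ for some $t$.} Suppose that the boundary of $t$ agrees with $A$ in dimensions below $j$, where $j<\dim t$. Step 1 gives terms $e$, from the $j$-source of $A$ to that of $t$, and $e'$, from the $j$-target of $t$ to that of $A$, both lying over identities. Then $e*_jt*_je'$ lies over $b$, and its boundary agrees with $A$ in dimensions up to $j$. Repeat for increasing $j$.

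\emph{Step 3: the case $T^+=T$.} By Step 2 it suffices to lift every normal term. We induct on dimension, for all trees at once, and then on the term. Variables lift. Given $\Coh VA\sigma$, lift $A$ to a \Catt{} type over $V$ by the induction on dimension. Supports are unchanged, so this gives a head. Then lift $\sigma$ one variable at a time, using Step 2 to obtain the required types.

\emph{Step 4: the general case.} Again it suffices to show that $p$ is surjective. An $n$-cell of its codomain is a subdiagram $V$ of dimension at most $n$ with a full $n$-cell of $\Ss(\bar V)$. By Step 3 the latter is represented by a \Catt{} term $c$. We need a full \Catt{} term over $V$ whose image under $\pi_V$ equals $c$. By induction we may assume that $\pi_V$ deletes a single leaf $e:v\to v'$ of dimension $j+1\leq n$, identifying $v$ and $v'$ to a variable $\bar v$.
\begin{itemize}
\item Suppose that $e$ has an adjacent sibling, say on its left. Define $\theta:\bar V\to V$ by $\bar v\mapsto v'$, by $y\mapsto y*_je$ for the variables $y$ at or above that sibling, and by the identity elsewhere. Then $\theta(c)$ is full and $\pi_V\theta=\id$. A sibling on the right is treated symmetrically.
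\item Otherwise $\bar v$ is a leaf, so it occurs in the $j$-target $u$ of $c$. Write $[v]$ and $[v']$ for the two renamings of $\bar v$, and let $V_1$ be $\supp(u)$ with $\bar v$ replaced by $v,v',e$. The term $d=\Coh{V_1}{u[v]\to u[v']}\id$ satisfies $\pi_V(d)=\one(u)$. So $c[v]*_jd$ is as required.\qedhere
\end{itemize}
\end{proof}

\section{Expansions}\label{sec:exp}

We now prove a gluing theorem for trivial fibrations. Fix $N\geq0$. In this section and the next, all algebras, contexts, heads and lifting problems are truncated at dimension $N$.

A \emph{base} is an algebra $B$ for which every globular map $T\to B$ from a tree extends to a homomorphism $\Ss(T)\to B$. The extension is unique by Lemma~\ref{lem:ps}. The algebras $\Ss(\Gamma)$, strict $\infty$-categories, and pullbacks of bases are bases.

\begin{definition}
A \emph{pair} is a homomorphism $X\to\bar X$ into a base, and a morphism of pairs is a commuting square. We denote a pair by $X$. It is \emph{acyclic} if $X\to\bar X$ is a trivial fibration. It is \emph{free} if $X=\W(K)$ for a \Catt{} context $K$, and we then denote it by $K$.

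An \emph{acyclic extension of degree $k$} is an inclusion $K\subseteq K'$ of free acyclic pairs with the same base, whose new variables all have dimension at least $k$. Its \emph{pushout} along a morphism $K\to Z$ into a free pair adjoins copies of the new variables to $Z$, keeping the base $\bar Z$.
\end{definition}

A tree $T$ is regarded as the acyclic pair $\W(T)\to\Ss(T)$. A morphism from it to $X$ is then just a globular map $T\to X$. Every acyclic extension has a retraction over its base, defined one variable at a time, and so does each of its pushouts. We will prove the following statement by descending induction on $k$.
\begin{quote}
$\PP_k$: \emph{The pushout of an acyclic extension of degree $k$ along a morphism into a free acyclic pair is acyclic.}
\end{quote}
The statement $\PP_{N+1}$ is trivial.

\subsection{Cylinders}

Fix $k\leq N$. For a nonempty preorder $C$, let $\Sigma^kC$ be its $k$-fold suspension. This strict $\infty$-category consists of the boundary $\partial D^k$, a $k$-cell for each element of $C$, a unique $(k+1)$-cell $x\to y$ whenever $x\leq y$, and identities. Call a cell \emph{inner} if its $k$-source is an element of $C$.

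Define a free pair $Q(C)$ over $\Sigma^kC$ by recursion on dimension. Its variables are those of $\partial D^k$, the elements of $C$, and one variable solving each lifting problem $(\xi,c)$ with $c$ inner of dimension greater than $k$. This is functorial in monotone maps.

The pair $Q(C)$ is acyclic. Indeed, a term that mentions a variable outside $\partial D^k$ lies over an inner cell. So the type of any remaining lifting problem involves only $\partial D^k$, and the problem is solved in a copy of $\W(D^k)$ by Lemma~\ref{lem:ps} and (F2).

Let $E_k=Q(\{0,1\})$, where $0\leq1\leq0$. Since $\Sigma^k\{0,1\}\to\Ss(D^k)$ is a trivial fibration, we may regard $E_k$ as an acyclic pair over $\Ss(D^k)$. It is symmetric in $0$ and $1$, and its variables outside $\partial D^k$ lie over iterated identities on the top variable.

For a tree $T$, form $T_E$ over $\Ss(T)$ by gluing a copy $E_v$ of $E_k$ to each $k$-dimensional variable $v$, identifying $0$ with $v$. The second statement in our induction is:
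\begin{quote}
$\TT_k$: \emph{The pair $T_E$ is acyclic for every tree $T$.}
\end{quote}
The statement $\TT_N$ holds because new variables of dimension $N$ create no lifting problems.

Assume now $\PP_{k+1}$ and $\TT_k$. We construct the \emph{cylinders of degree $k$}. These are free acyclic pairs $I_j$ over $\Ss(D^j)$ which form a coglobular object. Each contains two copies of $D^j$, its \emph{ends} $0$ and $1$, which share their variables of dimension below $k$. For a globular set $U$, write $I_U$ for the result of gluing one $I_i$ for each $i$-cell of $U$.

Put $I_j=D^j$ for $j<k$. For $j\geq k$, let $H_j^\epsilon$ be $I_{\partial D^j}$ with the top variable of end $\epsilon$ adjoined, and let $M_j$ be $I_{\partial D^j}$ with both top variables adjoined. Put $I_k=E_k$. For $j>k$, obtain $I_j$ from $M_j$ by adjoining a solution to every lifting problem of dimension $k+1$, then $k+2$, and so on. Problems of dimension at most $k$ are already solved in either end, so $I_j$ is acyclic.

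Each $H_j^\epsilon$ is acyclic, by induction on $j$. We have $H_k^\epsilon=D^k$. For $j>k$, the pair $H_j^\epsilon$ is obtained from $(D^j)_E$ by pushouts of the acyclic extensions $H_i^\epsilon\subseteq I_i$ with $k<i<j$, which have degree $k+1$. In the same way $I_T$ is obtained from $T_E$, and so is acyclic for every tree $T$.

For a pair $Z$, let $Z^I$ be the globular set whose $j$-cells, called \emph{cylinders}, are the morphisms $I_j\to Z$. The ends give maps $e_0,e_1:Z^I\to Z$, which agree over $\bar Z$ and are bijective below dimension $k$. We record two properties.
\begin{enumerate}
\item[(C1)] Each $e_\epsilon$ is a trivial fibration, since $I_j$ retracts onto $H_j^\epsilon$.
\item[(C2)] If $Z$ is acyclic, every morphism $M_j\to Z$ extends to $I_j$. That is, two cells over the same cell of $\bar Z$ are joined by a cylinder extending any given cylinders between their boundaries.
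\end{enumerate}

\subsection{Carriers}

The next lemma equips cylinders with operations. It allows one end to be given by a map that does not preserve operations, provided that the map is controlled by acyclic pairs.

\begin{definition}
For an algebra $Y$, let $\mathcal T/Y$ be the category of homomorphisms $\sigma:\W(T)\to Y$ with $T$ a tree, and homomorphisms over $Y$ between them. A \emph{carrier} of degree $k$ on $Y$ is a functor $R$ from $\mathcal T/Y$ to free acyclic pairs, with globular maps $s_\sigma:\W(T)\to R(\sigma)$ natural in $\sigma$. We require that $s_\sigma$ preserve operations of dimension below $k$, and that its composite with the map to the base be a homomorphism.

A \emph{realisation} of $R$ consists of an algebra $Y'$ over $Y$, a pair $Z$, and a cocone $\phi_\sigma:R(\sigma)\to Z$ indexed by $\mathcal T/Y'$. A morphism of realisations consists of a homomorphism over $Y$ and a morphism of pairs, compatible with the cocones.
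\end{definition}

A realisation determines a globular map $s:Y'\to Z$ by $s(\sigma(u))=\phi_\sigma s_\sigma(u)$. Put
\[
G=\{(y,c)\in Y'\times Z^I : e_0(c)=s(y)\}.
\]
By (C1), the projection $G\to Y'$ is a trivial fibration. Let $L(\sigma)$ be the pushout of the end $0$ inclusion $T\subseteq I_T$ along the morphism $T\to R(\sigma)$ given by $s_\sigma$ on variables.

\begin{lemma}\label{lem:carrier}
Suppose that every $L(\sigma)$ is acyclic. Then the globular sets $G$ have algebra structures, functorial in the realisation, for which $G\to Y'$ and $e_1:G\to Z$ are homomorphisms.
\end{lemma}
\begin{proof}
We define the operations for all realisations at once, by induction on their dimension $n$.

For $\sigma:\W(T)\to Y$, the maps $R(\sigma\rho)\to R(\sigma)\to L(\sigma)$ form a realisation with $Y'=\W(T)$ and $Z=L(\sigma)$. Let $G_\sigma$ be its globular set. The variables of $T$, with their cylinders in $I_T$, give a globular map $g_\sigma:T\to G_\sigma$.

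Let $(T,A)$ be a head of dimension $n$, and put $a=\Coh TA\id$. By induction we can evaluate $A$ at $g_\sigma$. The result is a type in $G_\sigma$ with first component $A$, whose ends are $s_\sigma(A)$ and the copy of $A$ at end $1$. The cell $s_\sigma(a)$ and the copy of $a$ at end $1$ have these types, and lie over the same cell of the base. If $n<k$ they are equal, and otherwise (C2) applies. In either case we can choose a cell $c(A,\sigma)$ of $G_\sigma$ of type $g_\sigma(A)$, with first component $a$, whose end $1$ is the copy of $a$.

Now take any realisation and a globular map $\tau:T\to G$. Let $\sigma':\W(T)\to Y'$ be given by its first component, and let $\sigma$ be the composite to $Y$. The map $\phi_{\sigma'}$ and the cylinders of $\tau$ define a morphism $L(\sigma)\to Z$. Together with $\sigma'$ this is a morphism of realisations, and the induced map $G_\sigma\to G$ takes $g_\sigma$ to $\tau$. Define $\Coh TA\tau$ to be the image of $c(A,\sigma)$. It has type $\tau(A)$ by functoriality in lower dimensions. By construction it is preserved by both projections and by morphisms of realisations.
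\end{proof}

The hypothesis holds for the carrier $R(\sigma)=T$ on the terminal algebra, since then $L(\sigma)=I_T$. Realising it with $Y'=Z$ and $\phi_\sigma=\sigma$ makes $Z^I$ an algebra, functorially in the pair $Z$, with $e_0$ and $e_1$ homomorphisms. We call a homomorphism into $Z^I$ a \emph{homotopy}. Once $\PP_k$ is known, the hypothesis holds for every carrier of degree $k$.

\subsection{Gluing}

\begin{lemma}\label{lem:P}
Together, $\PP_{k+1}$ and $\TT_k$ imply $\PP_k$.
\end{lemma}
\begin{proof}
We use cylinders of degree $k$. Let $K\subseteq K'$ be an acyclic extension of degree $k$, let $f:K\to Z$ be a morphism into a free acyclic pair, and let $Z'$ be the pushout. Choose a retraction $r:K'\to K$ over the base, and write $r:Z'\to Z$ also for the induced retraction. Applying (C2) to each variable in turn gives a homotopy $h:Z\to Z^I$ with both ends the identity. We will extend it to a homotopy from $r$ to the identity of $Z'$.

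The pair $Z_0=Z\times_{\bar Z}\bar K$ is acyclic over $\bar K$. By adjoining variables of dimension greater than $k$, factor $K\to Z_0$ as $K\subseteq K_1\to Z_0$, so that all lifting problems of dimension greater than $k$ for $K_1\to Z_0$ have solutions. Then $K_1$ is acyclic: problems of dimension at most $k$ are solved in $K$, and the others are solved first in $Z_0$ and then in $K_1$. Hence $K\subseteq K_1$ is an acyclic extension of degree $k+1$, and $K_1'=K_1\sqcup_KK'$ is acyclic by $\PP_{k+1}$.

The homotopy $hf$ lifts to a homotopy $h_1:K\to K_1^I$ with both ends the inclusion. To define it on a variable $x$ of dimension $j\geq k$, view $hf(x)$ as a morphism $I_j\to Z_0$. Its lift to $K_1$ is prescribed on $M_j$, and the other variables of $I_j$ have dimension greater than $k$, so the lift extends. Below dimension $k$ there is nothing to choose.

By (C2), $h_1$ extends to a homotopy $K'\to(K_1')^I$ from $r$ to the inclusion. Its image under $K_1'\to Z'$ agrees with $h$ on $K$. So the two glue to a homotopy $H:Z'\to(Z')^I$ from $r$ to the identity.

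The map $z\mapsto(r(z),H(z))$ now exhibits $Z'$ as a retract over $\bar Z$ of the pullback of $e_0:(Z')^I\to Z'$ along $Z\to Z'$. That pullback is acyclic, by (C1) and the acyclicity of $Z$.
\end{proof}

\begin{lemma}\label{lem:T}
Let $k<N$. Together, $\PP_{k+1}$ and $\TT_{k+1}$ imply $\TT_k$.
\end{lemma}
\begin{proof}
Since $\PP_{k+1}$ implies $\PP_{k+2}$, we have cylinders of degree $k+1$, and Lemma~\ref{lem:carrier} applies to all carriers of that degree.

Put $Z=T_E$, formed with $E_k$, and write $v_0=v$ and $v_1$ for the $k$-dimensional variables of $E_v$. Define an algebra $Y$ which agrees with $Z$ up to dimension $k$. A higher cell of $Y$ is a cell of $\Ss(T)$ with a lift of its $k$-source and $k$-target to a parallel pair in $Z$, and operations are computed componentwise. We have homomorphisms $Z\to Y\to\Ss(T)$. The second is a trivial fibration, by Lemma~\ref{lem:ps} up to dimension $k$ and by definition above it. We construct a carrier on $Y$ by unrolling each $E_v$ into a chain.

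\emph{Step 1: chains.} Let $C=(C_v)$ be a family of finite linear orders, indexed by the $k$-dimensional variables of $T$. Form a tree $T[C]$ by replacing each $v$ with the elements of $C_v$, and joining consecutive elements by new leaves. An old variable with target $v$ now ends at the least element of $C_v$, and one with source $v$ starts at the greatest. Pruning the new leaves gives a map $T[C]\to T$. By Lemma~\ref{lem:ps}, $T[C]$ is acyclic over
\[
B(C)=T[C]^*\times_{T^*}\Ss(T).
\]
The description of subdiagrams shows the following. Below dimension $k$, $B(C)$ agrees with $\Ss(T)$. A $k$-cell is a $k$-cell of $\Ss(T)$ with a label in $C_v$ for each $v$ in its support. A higher cell is a cell of $\Ss(T)$ with such labellings $\lambda^-$ and $\lambda^+$ of its $k$-source and $k$-target, satisfying $\lambda^-(v)\leq\lambda^+(v)$ whenever both are defined.

In particular $D^k[C_v]\subseteq Q(C_v)$ is an acyclic extension of degree $k+1$ over $\Sigma^kC_v$. Gluing all the $Q(C_v)$ to $T[C]$ gives a pair $R(C)$ over $B(C)$, which is acyclic by $\PP_{k+1}$. It is functorial in monotone maps preserving least and greatest elements. Any colouring $C_v\to\{0,1\}$ that gives these elements colour $0$ induces a morphism $R(C)\to Z$.

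\emph{Step 2: the carrier.} In a $k$-dimensional term over a tree, each $k$-dimensional variable occurs at most once, since occurrences add under strict composition. So a $k$-cell of $Z$ has at most one occurrence of $v_0$ or $v_1$ in total.

Given $\sigma:\W(U)\to Y$, let $U_v$ be the set of $k$-dimensional variables $y$ of the tree $U$ such that $\sigma(y)$ contains some $v_\epsilon$, and give $y$ the colour $\epsilon$. Two $k$-dimensional variables at different nodes occur together in some $k$-dimensional term. Hence $U_v$ lies at a single node and is linearly ordered. Let $C_v(\sigma)$ be $U_v$ with new least and greatest elements of colour $0$, and put $R(\sigma)=R(C(\sigma))$.

Let $\rho:\W(U')\to\W(U)$ be a morphism over $Y$. For $y'\in U'_v$, the term $\rho(y')$ contains exactly one element of $U_v$. This defines a colour-preserving map $U'_v\to U_v$. It is monotone, because a $(k+1)$-cell of $U^*$ runs forwards at each node. So $R$ is a functor, and the colourings give a cocone $\phi$ to $Z$.

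Define a homomorphism $\bar s_\sigma:\W(U)\to B(C(\sigma))$ on variables as follows. Send $y$ to the image of $\sigma(y)$ in $\Ss(T)$. If $\dim y=k$, label each $v$ in its support by $y\in U_v$. If $\dim y>k$, use the labellings of the $k$-source and $k$-target of $y$. A check on variables shows that $\bar s_\sigma$ is natural in $\sigma$.

For each $j$-cell $y$ of $Y$, classified by $\sigma_y:\W(D^j)\to Y$, we choose a cell $s_y$ of $R(\sigma_y)$ over the image of the top variable under $\bar s_{\sigma_y}$. For $j\leq k$, take the term $y$, with any occurrence of $v_\epsilon$ renamed to the middle element of $C_v(\sigma_y)$. For $j>k$, use acyclicity to choose $s_y$ with boundary the images of the cells already chosen for the source and target of $y$.

A term $u$ over $U$ gives a morphism $\sigma_{\sigma(u)}\to\sigma$. Let $s_\sigma(u)$ be the image of $s_{\sigma(u)}$ under it. The maps $s_\sigma$ are globular and natural, and lie over $\bar s_\sigma$. Up to dimension $k$, $s_\sigma(u)$ is $\sigma(u)$ with each $v_\epsilon$ renamed to the variable of $U$ that it came from, so $s_\sigma$ preserves operations there. Thus $R$ is a carrier of degree $k+1$.

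\emph{Step 3: a section.} The realisation $(Y,Z,\phi)$ gives a map $s:Y\to Z$ over $\Ss(T)$ which is the identity up to dimension $k$. The resulting algebra $G$ is acyclic over $\Ss(T)$, and $e_1:G\to Z$ is bijective up to dimension $k$. It suffices to give a section of $e_1$, which we define on the variables of higher dimension.
\begin{itemize}
\item For the variables of $T$, consider $\sigma:\W(T)\to Z\to Y$. All its colours are $0$. So $\phi_\sigma$ factors through the pair $Z_*$ obtained by gluing $Q(\{0\})$ to $T$ at each $v$, which is acyclic by $\PP_{k+1}$. The inclusion $T\to Z_*$ and the globular map $T\to Z_*$ induced by $s_\sigma$ agree over the base, and agree up to dimension $k$. By (C2) they are joined by compatible cylinders. Their images in $Z$ define the section on $T$.
\item Let $g$ be a variable of $E_v$ of dimension $j>k$, and suppose that the section is defined on its type. Choose a cell $y$ of $Y$ over the image of $g$ in $\Ss(T)$, with type the first component of the lifted type. Then $s(y)$, $g$ and the cylinders on the type define a morphism $M_j\to Z$. It lies over the disc spanned by $v$. Every variable of $Z$ outside $E_v$ lies over a cell whose support is not contained in that disc, so the morphism factors through $E_v$. As $E_v$ is acyclic, (C2) gives a cylinder $c$ from $s(y)$ to $g$. Send $g$ to $(y,c)$.\qedhere
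\end{itemize}
\end{proof}

\begin{definition}
An \emph{expansion} is a transfinite composite of pushouts of acyclic extensions.
\end{definition}

\begin{theorem}\label{thm:glue}
Every expansion has a retraction over its base, and an expansion of a free acyclic pair is acyclic.
\end{theorem}
\begin{proof}
Starting from $\PP_{N+1}$ and $\TT_N$, Lemmas~\ref{lem:P} and~\ref{lem:T} give $\PP_k$ and $\TT_k$ for all $k\leq N$. Now use $\PP_0$ at successor stages. At limit stages, retractions assemble, and each lifting problem involves only finitely many variables.
\end{proof}

\begin{cor}\label{cor:sat}
Let $K\subseteq K'$ be an inclusion of free pairs over a base $B$, with $K$ acyclic. Let $F$ be a set of cells of $B$ closed under taking identities. Suppose that every new variable lies over $F$, and that every lifting problem $(\xi,c)$ for $K'$ with $c\in F$ has a solution. Then $K'$ is acyclic.
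\end{cor}
\begin{proof}
We build an expansion $K''$ of $K$ containing $K'$. Take the new variables $y$ in order. The stage reached so far is acyclic, so it contains a term $x$ with the type of $y$ lying over the same cell. Glue on $E_{\dim y}$, identifying $0$ with $x$ and naming the element $1$ as $y$. All variables of $K''$ outside $K'$ lie over $F$. So the hypothesis gives a retraction of the acyclic pair $K''$ onto $K'$ over $B$.
\end{proof}

\section{Rehydration}

We now construct a carrier which can be realised in every $\W(\Gamma)$. It comes from a functorial resolution of $\Ss(\Gamma)$ whose variables are attached along reduced substitutions. This is where normal forms are essential, and where the argument would fail for strict $\infty$-categories.

\subsection{The Resolution}

We define a free pair $\Omega(\Gamma)$ over $\Ss(\Gamma)$, functorial in the \Cattsua{} context $\Gamma$. The definition is by recursion on dimension, for all $\Gamma$ at once.

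A \emph{filler} over a tree $T$ is a pair $(c,\xi)$, where $c$ is a full cell of $\Ss(T)$ and $\xi$ is a type of $\Omega(T)$ lying over the type of $c$. The variables of $\Omega(\Gamma)$ are the symbols
\[
\langle\sigma;c,\xi\rangle,\qquad\text{with $\sigma:T\to\Gamma$ reduced and $(c,\xi)$ a filler over $T$.}
\]
Such a variable has type $\Omega(\sigma)(\xi)$ and lies over $\sigma(c)$. For an arbitrary substitution $\sigma=\sigma^\flat\rho$, factored as in Lemma~\ref{lem:fact}, put
\[
\langle\sigma;c,\xi\rangle=\langle\sigma^\flat;\rho(c),\Omega(\rho)(\xi)\rangle .
\]
Uniqueness of the factorisation gives $\langle\sigma\rho;c,\xi\rangle=\langle\sigma;\rho(c),\Omega(\rho)(\xi)\rangle$ for every $\sigma$ and every insertion map $\rho$. Hence $\Omega(\tau)\langle\sigma;c,\xi\rangle=\langle\tau\sigma;c,\xi\rangle$ defines a functor. We call the variables $\langle\id;c,\xi\rangle$ of $\Omega(T)$ \emph{local}. Insertion maps send local variables to local variables.

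There is a natural globular section $s:\Ss(\Gamma)\to\Omega(\Gamma)$. If $b$ is classified by $\sigma:D^n\to\Gamma$, and $d:A$ is the top variable of $D^n$, put $s(b)=\langle\sigma;d,s(A)\rangle$. For a tree $T$, the variables $s(x)$ with $x\in T$ form a copy of $T$ in $\Omega(T)$.

We use only a part of $\Omega$, built in stages. A set $\D$ of fillers selects, in each $\Omega(\Gamma)$, the variables whose filler is in $\D$. Call $\D$ \emph{stable} if, for each $(c,\xi)\in\D$, the type $\xi$ involves only selected variables and $(\rho(c),\Omega(\rho)(\xi))\in\D$ for every insertion map $\rho$. The selected variables then form a subfunctor of $\Omega$.

\begin{definition}
We define sets of fillers $\D_{k,i}$, for $0\leq k\leq N$ and $i\geq0$, selecting variables $R_{k,i}(\Gamma)$. Put $\D_{-1}=\emptyset$ and $\D_k=\bigcup_i\D_{k,i}$, selecting $R_k(\Gamma)$. Both clauses below are recursive in the dimension of the filler.
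\begin{itemize}
\item $\D_{k,0}$ consists of $\D_{k-1}$ and the fillers $(c,\xi)$ over $T$ such that the core of $c$ is primitive of dimension $k$ and $\xi$ lies in $R_{k,0}(T)$.
\item $\D_{k,i+1}$ consists of $\D_{k,i}$ and the fillers $(c,\xi)$ over $T$ such that $c$ has level at most $k$ and each variable of $\xi$ either lies in $R_{k,i}(T)$ or is local with filler in $\D_{k,i+1}$.
\end{itemize}
Finally put $R=R_N$.
\end{definition}

Fillers in $\D_k$ have level at most $k$, so their trees have dimension at most $k$. Since a type has finitely many variables, we have:
\begin{quote}
$(*)$ \emph{If $c$ has level at most $k$ and $\xi$ lies in $R_k(T)$, then the filler $(c,\xi)$ belongs to $\D_k$.}
\end{quote}
Variables of $R_{k-1}(\Gamma)$ lie over cells of level less than $k$. The other variables of $R_{k,0}(\Gamma)$ lie over cells of level exactly $k$, because reduced substitutions send primitive cells to non-identities.

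\begin{lemma}
Each $\D_{k,i}$ is stable, and $s(b)\in R_{n,0}(\Gamma)$ for every $n$-cell $b$.
\end{lemma}
\begin{proof}
We induct on $(k,i)$ and then on the dimension of the filler. The condition on types holds by definition. Let $\rho:T\to T'$ be an insertion map. Closure of $\D_{k,i+1}$ under $\rho$ follows because $\rho$ does not raise levels and preserves local variables.

For a filler $(c,\xi)$ added in $\D_{k,0}$, the type $\Omega(\rho)(\xi)$ lies in $R_{k,0}(T')$ by induction. If $\rho(c^\circ)$ is primitive we are done. Otherwise it is an identity, and $\rho(c)$ has level less than $k$. By Lemma~\ref{lem:order}(ii), all variables of $\Omega(\rho)(\xi)$ then lie over cells of level less than $k$. So they belong to $R_{k-1}(T')$, and $(*)$ applies.

The last claim follows by induction on $n$, since the top variable of $D^n$ is primitive.
\end{proof}

\begin{prop}\label{prop:steps}
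The pair $R(\Gamma)$ is built from the empty context by a transfinite sequence of steps. Each step either adjoins $s(x)$ for a variable $x$ of $\Gamma$, or is a pushout of an acyclic extension. For any subcontext $\Delta\subseteq\Gamma$, the variables adjoined in one step lie either all inside or all outside $R(\Delta)$.
\end{prop}
\begin{proof}
When $\Gamma$ is a tree $T$, the steps that adjoin the $s(x)$ can be moved to the front. So Theorem~\ref{thm:glue} gives:
\begin{quote}
$(\dagger)$ \emph{A subcontext of $R(T)$ that is reached by such steps and contains every $s(x)$ is acyclic.}
\end{quote}
We construct the stages $R_{k,i}(\Gamma)$ in order, for all $\Gamma$ at once.

\emph{From $R_{k-1}$ to $R_{k,0}$.} Let $F$ be a set of non-identity $k$-cells of $\Ss(\Gamma)$ that is downward closed under $\prec$. Let $R^F(\Gamma)$ consist of $R_{k-1}(\Gamma)$, the $s(x)$ for variables $x$ of dimension $k$, and the variables of $R_{k,0}(\Gamma)$ over cells with core in $F$. This is a subcontext by Lemma~\ref{lem:order}(ii). We reach $R^\emptyset(\Gamma)$ by adjoining the $s(x)$, and then add the non-identity $k$-cells $b$ to $F$ in order of weight. It suffices to prove the following, by induction on $w(b)$ for all $\Gamma$ at once: if $F$ contains all $b'\prec b$ but not $b$, then $R^F(\Gamma)\subseteq R^{F\cup\{b\}}(\Gamma)$ is a pushout of an acyclic extension.

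Let $b=\sigma(a)$ be the generic form, over the tree $T$. Put
\[
F_a=\{a':a'\prec a\},\qquad K=R^{F_a}(T),\qquad K'=R^{F_a\cup\{a\}}(T).
\]
Every $a'\in F_a$ has $w(a')<w(a)\leq w(b)$. So $K$ is reached by steps, by induction. As $\dim T\leq k$, it is acyclic by $(\dagger)$. Any lifting problem $(\xi,c)$ for $K'$ with $c^\circ=a$ is solved by the local variable $\langle\id;c,\xi\rangle$. So $K'$ is acyclic by Corollary~\ref{cor:sat}.

The map $\Omega(\sigma)$ sends $K$ into $R^F(\Gamma)$. It preserves $R_{k-1}$. It sends a variable over a cell with core in $F_a$ to a variable of $R_{k,0}(\Gamma)$ over a cell of lower level or with core in $F$, by Lemma~\ref{lem:order}(iii). This covers the $s(x)$ with $x\in T$ of dimension $k$, unless $x=a$. In that case $b$ is a variable and $s(b)\in R^\emptyset(\Gamma)$.

It remains to match the new variables. Consider the expressions $b=\tau(a_1)$ with $\tau$ reduced and $a_1$ primitive. If $a_1$ is not a variable, such an expression is the normal form of $b$, so $(\tau,a_1)=(\sigma,a)$. If $a_1$ is a variable, then $\tau:D^k\to\Gamma$ classifies $b$, and this map is reduced exactly when $b$ is not a standard composite.

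The same description applies to $a$ in $\Ss(T)$. Moreover $a$ is a variable, or a standard composite, exactly when $b$ is. So composition with $\sigma$ is a bijection from the expressions for $a$ to those for $b$, and it leaves $a_1$ unchanged. Hence $\Omega(\sigma)$ is a bijection between the variables of $R_{k,0}$ over cells with core $a$ and those over cells with core $b$. When $b$ is a variable it matches $s(a)$ with $s(b)$, and both are already present. This proves that the inclusion is the pushout of $K\subseteq K'$.

\emph{From $R_{k,i}$ to $R_{k,i+1}$.} Let $\dim T\leq k$. Then $K=R_{k,i}(T)$ is acyclic by $(\dagger)$. Let $K'$ be $K$ with the local variables whose fillers lie in $\D_{k,i+1}\setminus\D_{k,i}$. It is acyclic by Corollary~\ref{cor:sat}, applied to the set of full cells of level at most $k$. By definition, $R_{k,i+1}(\Gamma)$ is obtained from $R_{k,i}(\Gamma)$ by pushing out $K\subseteq K'$ along $\Omega(\sigma)$, once for each such $T$ and each reduced $\sigma:T\to\Gamma$.

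Finally, a variable $\langle\sigma;c,\xi\rangle$ of $R(\Gamma)$ belongs to $R(\Delta)$ exactly when $\sigma$ lands in $\Delta$. As $c$ is full, this holds exactly when $\sigma(c)$ lies in $\Ss(\Delta)$. The variables of one step share either the substitution $\sigma$ or the core of $\sigma(c)$, which gives the last claim.
\end{proof}

\subsection{Lifting Terms}

\begin{theorem}\label{thm:main}
For every \Catt{} context $\Gamma$, the map $\eta:\W(\Gamma)\to\Ss(\Gamma)$ is a trivial fibration of untruncated weak $\infty$-categories.
\end{theorem}
\begin{proof}
Each lifting problem has finite dimension, so it suffices to prove the claim truncated at each $N$. We use cylinders of degree $0$.

Each $R(T)$ is acyclic by $(\dagger)$. So $T\mapsto R(T)$, with the maps $s\eta:\W(T)\to R(T)$, is a carrier on the terminal algebra. Any homomorphism $r:R(\Gamma)\to\W(\Gamma)$ over $\Ss(\Gamma)$ gives a realisation with $Y'=\Ss(\Gamma)$, $Z=\W(\Gamma)$ and $\phi_\sigma=r\,R(\sigma)$. By Lemma~\ref{lem:carrier} we obtain an algebra
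\[
G(r)=\{(b,c)\in\Ss(\Gamma)\times\W(\Gamma)^I : e_0(c)=rs(b)\}.
\]
Its projection to $\Ss(\Gamma)$ is a trivial fibration, and equals $\eta e_1$. So it suffices to find $r$ together with a section $h$ of $e_1:G(r)\to\W(\Gamma)$, for then $\eta$ is a retract of a trivial fibration.

Let $\Gamma_n$ consist of the variables of dimension at most $n$. We construct $r_n$ and a homomorphic section $h_n$ for $\Gamma_n$ by induction, starting with the empty context $\Gamma_{-1}$.

Let $x:A$ be a variable of dimension $n$. The type $h_{n-1}(A)$ has first component $\eta(A)$, and its cylinders run from $r_{n-1}s\eta(A)$ to $A$. By (C1) for $e_1$, they extend to a cylinder $c_x$ in $\W(\Gamma_n)$ with $e_1(c_x)=x$. The cell $e_0(c_x)$ has type $r_{n-1}s\eta(A)$ and lies over $x$. We can therefore extend $r_{n-1}$ by sending $s(x)$ to $e_0(c_x)$.

By Proposition~\ref{prop:steps}, omitting the steps that lie in $R(\Gamma_{n-1})$, the inclusion
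\[
R(\Gamma_{n-1})\cup\{s(x):\dim x=n\}\ \subseteq\ R(\Gamma_n)
\]
is an expansion. Composing with a retraction of it defines $r_n$. Since $r_n$ extends $r_{n-1}$, Lemma~\ref{lem:carrier} gives a homomorphism $G(r_{n-1})\to G(r_n)$. As $\W(\Gamma_n)$ is free, we may extend $h_{n-1}$ by $h_n(x)=(x,c_x)$. This is a section of $e_1$, since it is one on variables. Taking $n=N$ completes the proof.
\end{proof}

\section{Semistrictness}\label{sec:semistrict}

We end with the consequences for syntax and for models. Nothing is truncated from here on.

\begin{cor}
Let $\Gamma\vdash A$ in \Catt, and let $\Gamma\vdash t:A$ in \Cattsua. Then there is a term $\Gamma\vdash t':A$ in \Catt{} with $t'=t$ in \Cattsua. For finite $\Gamma$, such a term can be computed. In particular, a \Catt{} type is inhabited in one of \Catt, \Cattsa, \Cattsu{} and \Cattsua{} if and only if it is inhabited in all four.
\end{cor}
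\begin{proof}
The first claim restates Theorem~\ref{thm:main}. To compute $t'$, enumerate the \Catt{} terms of type $A$ and test each for equality with $t$, using (F1). For the last claim, every \Catt{} derivation is valid in \Cattsa{} and \Cattsu, and the equations of those theories hold in \Cattsua.
\end{proof}

\begin{theorem}\label{thm:strictify}
For every weak $\infty$-category $X$ there is a span of trivial fibrations
\[
X\longleftarrow\W(\Gamma_X)\longrightarrow\Ss(\Gamma_X),
\]
functorial in $X$, in which $\Ss(\Gamma_X)$ is a model of \Cattsua, and hence of \Cattsa{} and \Cattsu.
\end{theorem}
\begin{proof}
Following \cite{Garner}, define $\Gamma_X$ and $\W(\Gamma_X)\to X$ by recursion on dimension, with one variable solving each lifting problem. This is functorial and makes the left map a trivial fibration. The right map is one by Theorem~\ref{thm:main}.
\end{proof}

Let $\mathcal W$ be any class of homomorphisms that contains the trivial fibrations and has the two-out-of-three property. The $\omega$-weak equivalences of Fujii, Hoshino and Maehara \cite{FHM} are an example.

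\begin{cor}
The forgetful functor from models of \Cattsua{} to weak $\infty$-categories becomes an equivalence of categories after inverting $\mathcal W$ on both sides.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:strictify} and two-out-of-three, the functor $X\mapsto\Ss(\Gamma_X)$ preserves $\mathcal W$. The span joins its composite with the forgetful functor to the identity. If $X$ is a model of \Cattsua, then evaluation in $X$ factors $\W(\Gamma_X)\to X$ through a natural map of models $\Ss(\Gamma_X)\to X$. This map lies in $\mathcal W$ by two-out-of-three, and it joins the other composite to the identity.
\end{proof}

\end{document}
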